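\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Ah}{\hat{\mathrm{A}}}
\newcommand{\Kc}{K^0_{\Gamma,\mathrm{c}}}

\title{The Equivariant Eta Invariant as a Pushforward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a finite group act on a closed odd-dimensional spin manifold. Ortiz conjectured that the pushforward to a point in differential equivariant $K$-theory is the reduced equivariant eta invariant. He established this for boundaries, for free actions and, following Klonoff, for the trivial group. We give one short proof that covers all actions. It uses nothing about the pushforward but its definition, and no index theorem but the equivariant Atiyah--Patodi--Singer theorem. The main step is an application of the splitting principle.
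\end{abstract}

\section{Introduction}

The topological index of a vector bundle on an even-dimensional spin manifold is found by embedding the manifold in a Euclidean space and applying Bott periodicity. If one keeps track of connections, the same construction produces an element of $\R/\mathbb{Z}$ in odd dimensions. This is the pushforward to a point in differential $K$-theory (cf.\ \cite{HS}, \cite{K}). Ortiz \cite{O} extended it to actions of a finite group $\Gamma$. For a closed odd-dimensional Riemannian spin $\Gamma$-manifold $X$, his map is
\[
\wp_\Gamma:\check K^0_\Gamma(X)\longrightarrow (R(\Gamma)\otimes\R)/R(\Gamma).
\]
He conjectured that on the class $\check x$ of a bundle $V$ with connection it gives the reduced eta invariant of the twisted Dirac operator:
\begin{equation}\label{eq:main}
\wp_\Gamma(\check x)=\xi_\Gamma(D_V).
\end{equation}
The main result of \cite{O} is that (\ref{eq:main}) holds if $(X,V)$ bounds, if $\Gamma$ is trivial, or if $\Gamma$ acts freely.

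For the trivial group there are several routes to formulas of this kind. Klonoff's \cite{K}, which Ortiz follows, first establishes Stokes and Fubini theorems for the pushforward. It then invokes a theorem of Hopkins, by which $(X,V)$ bounds after multiplication by enough copies of the Hopf bundle over $S^2$. Free actions require in addition a composition law and a computation for coverings. Zhang \cite{Z} and Freed and Lott \cite{FL} start instead from the embedding formula of Bismut and Zhang \cite{BZ}, whose original proof uses Bismut--Lebeau localization. Zhang \cite{Z} and Feng, Xu and Zhang \cite{FXZ} replace that analysis with the mod $k$ index theorem \cite{FM} and the fact that a multiple of $(X,V)$ bounds. For general actions, Liu \cite{L} has proved an equivariant embedding formula, again by analytic localization, and one would expect it to yield (\ref{eq:main}) after a comparison of definitions.

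Here we prove (\ref{eq:main}) for all actions without any of these results. Embed $X$ in a representation, compactify the fibers of the normal bundle to obtain a sphere bundle $\Sigma$, and let $B\to\Sigma$ represent the Thom class. We show that
\[
\wp_\Gamma(\check x)=\xi(\Sigma,B\otimes V)=\xi_\Gamma(D_V),
\]
where the middle term is an eta invariant with a Chern--Simons correction. The first equality is the Atiyah--Patodi--Singer theorem on an explicit null-bordism of $(\Sigma,B\otimes V)$. The defect in the second is a bordism invariant, and it is unchanged when $(X,V)$ is multiplied by the Bott class of a representation sphere. The splitting principle shows that such a product bounds, by the same explicit construction. We need neither transversality nor any knowledge of bordism groups, so fixed points cause no difficulty.

The idea of multiplying by spheres of index one in order to reach a boundary is due to Hopkins and Klonoff. The passage from $X$ to $\Sigma$ is the vector bundle modification of Baum and Douglas \cite{BD}, and a bordism from $\Sigma$ to a sphere appears in the proof of the index theorem in \cite{BvE}. The eta invariant of a fibration such as $\Sigma$ is usually studied by adiabatic limits \cite{BC}. That a defect like ours is independent of the geometry is observed in \cite{FXZ}. Our contribution is the elementary equivariant null-bordism furnished by Lemma~\ref{lem:split}, together with its application to two eta invariants, which removes the need for a theory of the pushforward.

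The paper is arranged as follows. Section 2 lists the standard facts we use and writes out the definition of $\wp_\Gamma$. Section 3 contains the statement of the theorem and its proof.

\section{Pushforward}

The group $\Gamma$ is finite. All manifolds, maps, bundles, spin structures, metrics and connections are smooth and $\Gamma$-equivariant. Complex bundles are Hermitian, carry unitary connections, and may be $\mathbb{Z}/2\mathbb{Z}$-graded. A representation and the corresponding trivial bundle are denoted by the same letter, and $d$ is the trivial connection. We omit pullbacks along projections when no confusion can result.

\subsection{Preliminaries}

A \emph{geometry} on a real vector bundle is a metric with a compatible connection. A geometry on a manifold is one on its tangent bundle; it may have torsion. All geometric data are taken to be products near a boundary, and all paths of such data to be constant near their ends.

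A \emph{form} on $M$ is an invariant family $\omega=(\omega_g)_{g\in\Gamma}$ of complex differential forms on the fixed sets $M^g$. If $M$ is spin, these sets have even codimension and are oriented \cite[\S6.4]{BGV}, and $\int_M\omega$ denotes the class function $g\mapsto\int_{M^g}\omega_g$. Fiber integrals are likewise taken on each fixed set. For a complex bundle $E$ with curvature $\Omega$, and a spin bundle $\tau$ with geometry, set
\[
\ch(E)_g=\mathrm{tr}_{\mathrm s}\big(g\,e^{i\Omega/2\pi}\big),\qquad
\Ah(\tau)_g=\frac{\Ah(\tau^g)}{\ch\big(S(\tau^{g\perp})\big)_g}.
\]
Here $\Ah(\tau^g)$ is the ordinary $\Ah$-form of the fixed subbundle, and $S(\cdot)$ denotes the dual of the graded spinor bundle, which in this formula is needed only locally. The form $\Ah(\tau)$ is closed, even, invertible and multiplicative in $\tau$. Given two geometries $\nabla_0,\nabla_1$ on $\tau$, join them by a geometry over $[0,1]\times M$ and integrate its $\Ah$-form along $[0,1]$. The result $\CS_{\Ah}(\nabla_0,\nabla_1)$ is well defined modulo exact forms, and its differential is $\Ah(\nabla_1)-\Ah(\nabla_0)$. The Chern--Simons form $\CS$ for $\ch$ is defined in the same way.

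We use the following facts from topological $K$-theory (cf.\ \cite{A}, \cite{S}).

\begin{enumerate}
\item[(K0)] Each class in the compactly supported group $\Kc(M)$ is represented by a graded bundle $E$ which is \emph{trivial at infinity}: outside a compact set, $E^+$ and $E^-$ are identified with one representation $L$. Extension by zero along an open embedding is extension of both halves by $L$. If the class vanishes, then after adding a representation to both halves there is a unitary isomorphism $\phi:E^+\to E^-$ which is the identity outside a compact set.

\item[(K1)] \emph{Thom isomorphism.} If $\tau$ is a spin$^c$ bundle of rank $k$ over a compact space $Y$, then $\Kc(\tau)\cong K_\Gamma^{-k}(Y)$.

\item[(K2)] \emph{Projective bundle theorem.} If $L$ is a complex representation and $r\geq0$, then $K_\Gamma^j(\mathbb{P}(L)^r)$ is a sum of copies of $K^j_\Gamma(\mathrm{pt})$. It therefore vanishes for $j$ odd.

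\item[(K3)] \emph{Splitting principle.} Let $G$ be a compact connected Lie group with maximal torus $T$, and let $P$ be a principal $G$-bundle over a closed manifold $Y$. Lift $p:P/T\to Y$ to an embedding in $Y\times R$, where $R$ is an even-dimensional spin representation, and let $O$ be a tubular neighborhood. Then extension by zero $\Kc(O)\to\Kc(Y\times R)$ is surjective.
\end{enumerate}

Under the Thom isomorphisms, the map in (K3) is by definition the Gysin map $p_!$ for an invariant complex structure on $G/T$. Thus (K3) follows from the familiar identity $p_!p^*=\mathrm{id}$. That identity expresses the fact that the topological index of $G/T$ in $R(G)$ is $\sum_w\prod_{\alpha>0}(1-e^{-w\alpha})^{-1}=1$, by the fixed point formula \cite{AS} and Weyl's denominator formula.

Finally, every closed manifold embeds in some representation $U$, and hence in the spin representations $U^{\oplus4}$ and $U^{\oplus 4}\oplus\R$.

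\subsection{A representative for the Thom class}

Let $\nu$ be a spin bundle of positive even rank, with a geometry, over a compact manifold $X$. Let $\pi:\Sigma\to X$ be the sphere bundle of $\nu\oplus\R$, regarded as $\nu$ with a point at infinity added to each fiber. Put $S=S(\nu)$. Clifford multiplication by $v\in\nu$ defines an odd self-adjoint endomorphism $\mu$ of $\pi^*S$ over $\nu$, with $\mu^2=|v|^2$. Off the zero section, $\sigma=\mu/|v|$ identifies $\pi^*S^+$ with $\pi^*S^-$.

We define a graded bundle $B$ on $\Sigma$. Let $B^-=\pi^*S^-$, with the pulled-back connection. Let $B^+$ be obtained by gluing $\pi^*S^+$ over $\nu$ to $\pi^*S^-$ over $\Sigma\setminus X$ by means of $\sigma$, and give it the connection
\[
(1-\rho)\,\pi^*\nabla^{S^+}+\rho\,\sigma^*\pi^*\nabla^{S^-}.
\]
Here $\rho$ is a fixed function of $|v|$ which vanishes near $0$ and equals $1$ for $|v|\geq1$. Thus $B^+=B^-$ as bundles with connection where $|v|\geq1$, and $\ch(B)$ is supported in the unit disk bundle.

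On $B|_\nu=\pi^*S$ there is also the superconnection $\mathbb{A}=\pi^*\nabla^S+\mu$. Its Chern form is rapidly decreasing along the fibers, and the formula of Mathai and Quillen \cite{MQ} gives
\begin{equation}\label{eq:mq}
\pi_*\ch(\mathbb{A})=\Ah(\nu)^{-1}.
\end{equation}
(For the $g$-component, apply their formula to $\nu^g$, writing $S=S(\nu^g)\otimes S(\nu^{g\perp})$ locally on $X^g$.) Let $\gamma$ be the Chern--Simons form of the path which runs linearly from $\nabla^B$ to $\nabla^B+\mu$, and then linearly to $\mathbb{A}$. Then $d\gamma=\ch(\mathbb{A})-\ch(B)$.

\begin{lem}\label{lem:thom}
The form $\gamma$ is rapidly decreasing and $\pi_*\gamma=0$. Consequently $\pi_*\ch(B)=\Ah(\nu)^{-1}$.
\end{lem}

\begin{proof}
Where $|v|\geq1$, the involution $\sigma$ is parallel for $\nabla^B$. There the first leg of the path has curvature $(\nabla^B)^2+df\,\sigma+f^2$, with $f=t|v|$, and its Chern form vanishes because $B^+=B^-$ and $\sigma$ is odd. The Chern form of the second leg contains the factor $e^{-|v|^2}$. This proves rapid decrease.

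Near a point $x\in X^g$, trivialize $\nu|_{X^g}$ by radial parallel transport, so that the connection form vanishes at $x$. Over $x$, all the curvatures along the path are then expressions in $t$, $v$, $dt$, $dv$ and the curvature $2$-forms of $\nu$. So each term of $\gamma_g$ has even horizontal degree. As $\gamma_g$ is odd, each term has odd vertical degree. The fibers of $\nu^g$ are even-dimensional, so $\pi_*\gamma=0$. The last assertion now follows from (\ref{eq:mq}).
\end{proof}

Suppose that $X$ is Riemannian and spin, with Levi-Civita connection $\nabla^X$. The isomorphism $T\Sigma\oplus\R\cong\pi^*(TX\oplus\nu)\oplus\R$ makes $\Sigma$ a spin manifold. The connection $\nabla^\nu$ gives a splitting $T\nu\cong\pi^*(TX\oplus\nu)$. We always give $\Sigma$ a geometry which, under this splitting, equals $\pi^*(\nabla^X\oplus\nabla^\nu)$ near the unit disk bundle. Lemma~\ref{lem:thom} then gives
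\begin{equation}\label{eq:rr}
\pi_*\big(\Ah(T\Sigma)\wedge\ch(B)\big)=\Ah(TX).
\end{equation}

\subsection{The pushforward map}\label{sec:push}

Let $X$ be a closed odd-dimensional Riemannian spin manifold. Let $V$ be an ungraded complex bundle on $X$, and let $\check x$ be the class of $(V,\nabla^V,0)$ in $\check K^0_\Gamma(X)$. Embed $X$ in an odd-dimensional spin representation $W$. Give the normal bundle $\nu$ the spin structure determined by $TX\oplus\nu=W$, choose a geometry on it, and identify it with a tubular neighborhood of $X$. Put
\[
a=\Ah(W,d),\qquad \kappa=\CS_{\Ah}(d,\nabla^X\oplus\nabla^\nu).
\]
Thus $a$ is a nowhere vanishing class function and $\kappa$ is a form on $X$.

The definition of $\wp_\Gamma$ in \cite[\S\S5.3--5.4]{O} is as follows. The differential Thom class is the class of the superconnection $\mathbb{A}$ plus the image of the form $a^{-1}\ch(\mathbb{A})\wedge\kappa$. Multiply it by $\pi^*\check x$ and extend by zero to $W$. Since $\Kc(W)=0$ by (K1), the result is the image of an odd form. Then $\wp_\Gamma(\check x)$ is $a$ times the integral of this form over $W$.

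Let us write the form down. Choose a bundle $V'$ on $X$ such that $(S^-\otimes V)\oplus V'$ is a trivial bundle $L$, and define a graded bundle on $\Sigma$ by
\[
E^\pm=(B^\pm\otimes V)\oplus V'.
\]
Where $|v|\geq1$, both halves equal $L$ and have the same connection $d+\alpha$. In both halves, cut off $\alpha$ between $|v|=1$ and $|v|=2$, and call the resulting connections $\nabla^\pm$. The contributions of the two halves cancel, so this changes neither the Chern form $\ch(E)=\ch(B)\wedge\ch(V)$ nor the differential $K$-theory class. Now $E|_\nu$ extends to $W$, with both halves equal to $(L,d)$ outside $\nu$. After enlarging $V'$, choose $\phi:E^+\to E^-$ over $W$ as in (K0). The class of $E$ on $W$ is the image of the compactly supported form
\[
\eta=\CS(\phi^*\nabla^-,\nabla^+),
\]
computed along the linear path. The form in the definition is therefore
\[
\eta+\gamma\wedge\ch(V)+a^{-1}\ch(\mathbb{A})\wedge\kappa\wedge\ch(V).
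\]
By (\ref{eq:mq}) and Lemma~\ref{lem:thom}, the definition reads
\begin{equation}\label{eq:def}
\wp_\Gamma(\check x)=a\int_W\eta+\int_X\Ah(\nu)^{-1}\wedge\kappa\wedge\ch(V)\quad\text{modulo }R(\Gamma).
\end{equation}
For graded $V$ one takes the difference of the values on $V^+$ and $V^-$. Formula (\ref{eq:def}) is all that we shall use of differential $K$-theory.

\section{The reduced eta invariant}

\subsection{The analytic formula}

Let $M$ be a closed odd-dimensional Riemannian spin manifold, and let $D_E$ be its Dirac operator twisted by an ungraded bundle $E$. Write $\chi_\lambda$ for the character of the $\lambda$-eigenspace of $D_E$. The reduced eta invariant is the class function
\[
\xi_\Gamma(D_E)=\frac12\Big(\chi_0+\sum_{\lambda\neq0}\mathrm{sign}(\lambda)\,|\lambda|^{-s}\chi_\lambda\Big)\Big|_{s=0},
\]
defined by analytic continuation. For graded $E$ we put $\xi_\Gamma(D_E)=\xi_\Gamma(D_{E^+})-\xi_\Gamma(D_{E^-})$. All equations involving eta invariants are read modulo $R(\Gamma)$.

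\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite group and $X$ a closed odd-dimensional Riemannian spin $\Gamma$-manifold. Let $V$ be an equivariant Hermitian bundle on $X$ with invariant unitary connection, and let $\check x$ be the class of $(V,\nabla^V,0)$. Then $\wp_\Gamma(\check x)=\xi_\Gamma(D_V)$.
\end{thm}

The theorem is the combination of Propositions~\ref{prop:first} and~\ref{prop:second} below.

\subsection{Boundaries and products}

We quote the Atiyah--Patodi--Singer theorem \cite{APS} in the equivariant form due to Donnelly \cite{D}, with the local integrand as computed in \cite[\S6.4]{BGV}. It states that, for a bundle $E$ on a compact even-dimensional Riemannian spin manifold $C$,
\begin{equation}\label{eq:aps}
\xi_\Gamma(D_{E|\partial C})=\int_C\Ah(TC)\wedge\ch(E)\quad\text{modulo }R(\Gamma),
\end{equation}
where $TC$ has the Levi-Civita connection. If $C$ is closed, the integral is the equivariant index of $D_E$. As in \cite{O}, the sign of the Dirac operator in odd dimensions is the one for which (\ref{eq:aps}) holds.

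If $M$ has an arbitrary geometry $\nabla$, and $\nabla^{\mathrm{lc}}$ is the Levi-Civita connection of its metric, define
\[
\xi(M,E)=\xi_\Gamma(D_E)+\int_M\CS_{\Ah}(\nabla^{\mathrm{lc}},\nabla)\wedge\ch(E).
\]
This invariant has the following two standard properties.

\begin{prop}\label{prop:eta}
\emph{(a)} Let $Z$ be an even-dimensional spin manifold with a geometry, not necessarily compact, whose boundary is compact. Let $E$ be a graded bundle on $Z$ whose halves are isomorphic, as bundles with connection, outside a compact set. Then
\[
\xi(\partial Z,E)=\int_Z\Ah(TZ)\wedge\ch(E).
\]

\emph{(b)} Let $H$ be a bundle on a closed even-dimensional Riemannian spin manifold $Y$. Then, for the product geometry,
\[
\xi(M\times Y,E\boxtimes H)=\xi(M,E)\cdot\mathrm{ind}_\Gamma(D_H).
\]
\end{prop}

\begin{proof}
(a) If $Z$ is compact, apply (\ref{eq:aps}), and apply Stokes' theorem to $\CS_{\Ah}(\nabla^{\mathrm{lc}},\nabla)\wedge\ch(E)$. Otherwise, cut $Z$ off at a large regular value of a proper invariant function $Z\to[0,\infty)$. Make the data a product near the new boundary, keeping $E^+\cong E^-$ there. The integral is unchanged, and the new boundary contributes zero.

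(b) We may take $E$ and $H$ ungraded. The Chern--Simons term is multiplied by $\int_Y\Ah(TY)\wedge\ch(H)=\mathrm{ind}_\Gamma(D_H)$. The Dirac operator of the product is $D_E\otimes\epsilon+1\otimes D_H$, where $\epsilon$ is the grading of the spinors of $Y$. On the orthogonal complement of $\ker(1\otimes D_H)$ it anticommutes with the equivariant unitary operator $1\otimes\epsilon D_H|D_H|^{-1}$, so this part contributes nothing. What remains is $D_E$ tensored with $\ker D_H^+$ and $-D_E$ tensored with $\ker D_H^-$. Since $\xi_\Gamma(-D_E)=-\xi_\Gamma(D_E)$ modulo $R(\Gamma)$, the formula follows.
\end{proof}

\subsection{A null-bordism}\label{sec:neck}

The following construction will be used twice. Suppose that $O$ is an open spin submanifold both of a closed spin manifold $M$ and of a spin manifold $N$ without boundary, and that $\Kc(N)=0$. Glue three cylinders along their overlaps to form
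\[
Z(N,O,M)=\big((-\infty,2)\times N\big)\cup\big((-\infty,5]\times O\big)\cup\big((4,5]\times M\big).
\]
The first coordinate $t$ separates points at different heights, and any two points at the same height lie in one cylinder. So $Z=Z(N,O,M)$ is Hausdorff. It is a noncompact spin manifold with boundary $M$.

Let $E$ be a graded bundle on $O$ which is trivial at infinity. It extends by zero to $N$ and to $M$, and so defines a bundle on $Z$. After stabilizing, choose $\phi:E^+\to E^-$ over $N$ as in (K0). Using $\phi$ for $t<0$ and the trivializations at infinity for $t\geq0$, we obtain an isomorphism $E^+\cong E^-$ outside a set of the form
\[
([0,1]\times A)\cup([0,5]\times A'),\qquad A\subset N\text{ and }A'\subset O\text{ compact}.
\]
In particular, \emph{every class in the image of $\Kc(O)\to K^0_\Gamma(M)$ extends to a class in $\Kc(Z)$.}

\begin{prop}\label{prop:first}
In the situation of Subsection~\ref{sec:push}, $\wp_\Gamma(\check x)=\xi(\Sigma,B\otimes V)$.
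\end{prop}

\begin{proof}
Take $Z=Z(W,\nu,\Sigma)$, with $E$ and $\phi$ as in Subsection~\ref{sec:push}. Give $E^\pm$ the connections $\nabla^\pm$, with two changes. First, the connection on $E^+$ is $\phi^*\nabla^-$ for $t\leq0$, and runs linearly to $\nabla^+$ over $0\leq t\leq1$. Second, over $4<t<5$ we undo the cutoff of $\alpha$ in both halves, which does not affect the Chern form. The two halves are then isomorphic as bundles with connection outside a compact set. On the boundary the summands $V'$ cancel, so $\xi(\partial Z,E)=\xi(\Sigma,B\otimes V)$.

Next we choose a geometry on $Z$. For $t\leq2$ take the flat geometry of $\R\times W$. There are two identifications of $T\nu$ with the trivial bundle $W$: one from the inclusion $\nu\subset W$, and one from the splitting $T\nu\cong\pi^*(TX\oplus\nu)$. They agree along $X$, and so are homotopic. Use a homotopy from the first to the second to identify $TZ$ with $\R\oplus W$ over $[2,3]\times\nu$. On the summand $W$, pull back from $[2,3]\times X$ a geometry joining $d$ to $\nabla^X\oplus\nabla^\nu$. Over $3\leq t\leq5$ pass to the geometry of $\Sigma$, making no change near the unit disk bundle.

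Now apply Proposition~\ref{prop:eta}(a). The integrand contains $dt$ only for $t\in[0,1]$ and $t\in[2,3]$, so
\[
\xi(\Sigma,B\otimes V)=a\int_W\eta+\int_\nu\kappa\wedge\ch(B)\wedge\ch(V).
\]
By Lemma~\ref{lem:thom}, this is the right side of (\ref{eq:def}).
\end{proof}

\subsection{Reduction to the sphere bundle}

It remains to compare $\Sigma$ with $X$. For this purpose $\nu$ need not be a normal bundle.

\begin{prop}\label{prop:second}
Let $X$ be a closed odd-dimensional Riemannian spin manifold, and let $\nu$ be any spin bundle on $X$ of positive even rank, with a geometry. Then $\xi(\Sigma,B\otimes V)=\xi_\Gamma(D_V)$ for every complex bundle $V$ on $X$.
\end{prop}

\noindent The proof rests on a topological lemma.

\begin{lem}\label{lem:split}
Let $X$ and $\nu$ be as above, with $\dim X\geq3$. Then there are a nonzero even-dimensional spin representation $R$, an open set $O\subset X\times R$, and a spin manifold $N$ containing $O$ as an open spin submanifold, such that
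\begin{enumerate}
\item[\emph{(i)}] $\Kc(O)\to\Kc(X\times R)$ is surjective;
\item[\emph{(ii)}] $\Kc(N)=0$;
\item[\emph{(iii)}] the pullback of $\nu$ to $O$ extends to a spin bundle on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The spin frames of $TX$ and $\nu$ form a principal bundle $P\to X$ for the connected group $G=\mathrm{Spin}(\dim X)\times\mathrm{Spin}(\mathrm{rk}\,\nu)$. Let $T\cong\mathrm{U}(1)^r$ be a maximal torus of $G$, and let $p:F=P/T\to X$ be the projection. The $T$-bundle $P\to F$ amounts to $r$ Hermitian line bundles, each of which embeds in a trivial bundle $L$. It is therefore the pullback of the tautological $T$-bundle under a map
\[
q:F\longrightarrow Q=\mathbb{P}(L)^r.
\]
Through $T\subset G$, the tautological bundle defines spin bundles $\tau$ and $\nu'$ on $Q$, and we have isomorphisms of spin bundles
\[
q^*\tau\cong p^*TX,\qquad q^*\nu'\cong p^*\nu.
\]

Choose embeddings $Q\subset R_1$ and $\iota:F\to R_2$ in even-dimensional spin representations, with normal bundles $\nu_Q$ and $\nu_F$. Let $N_1=X\times R_1$. Let $N_2$ be the total space of $\tau\oplus\nu_Q$, with the spin structure determined by $TN_2|_Q\cong\tau\oplus R_1$. Composing $p$ and $q$ with the zero sections gives maps $f_j:F\to N_j$, and both $f_1^*TN_1$ and $f_2^*TN_2$ are isomorphic to the spin bundle
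\[
\theta=p^*TX\oplus R_1.
\]
Hence the two embeddings $(f_j,\iota):F\to N_j\times R_2$ have the same normal bundle $\theta\oplus\nu_F$. Let $O$ be its total space, embedded in each $N_j\times R_2$ as a tubular neighborhood. We may take the derivative of the $j$th embedding along $F$ to be
\[
TF\oplus\theta\oplus\nu_F\longrightarrow\theta\oplus R_2,\qquad (w,u,v)\longmapsto(u+df_j(w),\ d\iota(w)+v).
\]
Scaling $df_j$ to zero deforms this, through isomorphisms, to a map independent of $j$. Since $O$ deformation retracts onto $F$, the two embeddings induce the same spin structure on $O$.

Put $R=R_1\oplus R_2$ and $N=N_2\times R_2$, so that $N_1\times R_2=X\times R$. Then (i) is (K3). The manifold $N$ is the total space of $\tau\oplus\nu_Q\oplus R_2$ over $Q$. This bundle has odd rank, and it is spin$^c$ because $TQ$ is complex and $TQ\oplus\nu_Q=R_1$. So (ii) follows from (K1) and (K2). Finally, the pullbacks of $\nu$ and $\nu'$ to $O$ are isomorphic over $F$, hence over $O$, which proves (iii).
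\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Put
\[
\delta(X,\nu,V)=\xi(\Sigma,B\otimes V)-\xi_\Gamma(D_V).
\]

\emph{Step 1: $\delta$ vanishes on boundaries.} Suppose that $X$ is the boundary of a compact spin manifold $C$ over which the spin bundle $\nu$ and the bundle $V$ extend. Then $\Sigma$ is the boundary of the corresponding sphere bundle over $C$. Extend all the geometric data. By Proposition~\ref{prop:eta}(a) and (\ref{eq:rr}), both terms of $\delta$ equal $\int_C\Ah(TC)\wedge\ch(V)$, so $\delta=0$.

Applied to a cylinder with arbitrary data at its two ends, this shows that $\delta$ is independent of all metrics and connections. Being additive in $V$, it defines a homomorphism $x\mapsto\delta(X,\nu,x)$ on $K_\Gamma^0(X)$. It follows that $\delta(X,\nu,x)$ also vanishes if $X$ is the boundary of a noncompact spin manifold $Z$, provided that $\nu$ extends to $Z$ and $x$ extends to a class in $\Kc(Z)$. Indeed, we may cut $Z$ off beyond the support of that class, and the new boundary then carries the zero class.

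\emph{Step 2: $\delta$ is stable.} Let $R$ be a nonzero even-dimensional spin representation. Regarding $R$ as a bundle over a point, form its sphere $S^R$ and the bundle $B_R\to S^R$ as in Subsection 2.2. Give $S^R$ a Riemannian metric which is Euclidean near the unit ball. By (\ref{eq:rr}), $\mathrm{ind}_\Gamma(D_{B_R})=1$. The sphere bundle associated with $\nu$ over $X\times S^R$ is $\Sigma\times S^R$, so Proposition~\ref{prop:eta}(b) applies to both terms of $\delta$ and gives
\begin{equation}\label{eq:stable}
\delta(X\times S^R,\nu,x\boxtimes[B_R])=\delta(X,\nu,x).
\end{equation}

\emph{Step 3: $\delta$ is zero.} By (\ref{eq:stable}) we may assume that $\dim X\geq3$. Take $R$, $O$ and $N$ from Lemma~\ref{lem:split}, and let $Z=Z(N,O,X\times S^R)$. The class $x\boxtimes[B_R]$ comes from $\Kc(X\times R)$, and hence from $\Kc(O)$ by (i). By (ii) and Subsection~\ref{sec:neck}, it extends to a class in $\Kc(Z)$. By (iii), $\nu$ extends to a spin bundle on $Z$. Step 1 now shows that the left side of (\ref{eq:stable}) vanishes.
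\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By additivity we may take $V$ ungraded. Let $\nu$ be the normal bundle used to define $\wp_\Gamma$. Propositions~\ref{prop:first} and~\ref{prop:second} give
\[
\wp_\Gamma(\check x)=\xi(\Sigma,B\otimes V)=\xi_\Gamma(D_V).\qedhere
\]
\end{proof}

\begin{rem}
The proof applies to every choice of embedding, of $\nabla^\nu$ and of $\phi$, so it also shows that (\ref{eq:def}) is independent of these choices. Moreover, Proposition~\ref{prop:eta} now yields Stokes and product formulas for $\wp_\Gamma(\check x)$. In \cite{O} such formulas are proved first and serve as inputs.
\end{rem}

\begin{thebibliography}{BGV}

\bibitem[A]{A} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

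\bibitem[AS]{AS} M. F. Atiyah and G. B. Segal, \emph{The index of elliptic operators II}, Ann. of Math. \textbf{87} (1968), 531--545.

\bibitem[BD]{BD} P. Baum and R. G. Douglas, \emph{$K$ homology and index theory}, Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982), 117--173.

\bibitem[BvE]{BvE} P. Baum and E. van Erp, \emph{$K$-homology and Fredholm operators I: Dirac operators}, J. Geom. Phys. \textbf{134} (2018), 101--118.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem[BC]{BC} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem[BZ]{BZ} J.-M. Bismut and W. Zhang, \emph{Real embeddings and eta invariants}, Math. Ann. \textbf{295} (1993), 661--684.

\bibitem[D]{D} H. Donnelly, \emph{Eta invariants for $G$-spaces}, Indiana Univ. Math. J. \textbf{27} (1978), 889--918.

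\bibitem[FXZ]{FXZ} H. Feng, G. Xu and W. Zhang, \emph{Real embeddings, $\eta$-invariant and Chern--Simons current}, arXiv:0707.4219.

\bibitem[FL]{FL} D. S. Freed and J. Lott, \emph{An index theorem in differential $K$-theory}, Geom. Topol. \textbf{14} (2010), 903--966.

\bibitem[FM]{FM} D. S. Freed and R. B. Melrose, \emph{A mod $k$ index theorem}, Invent. Math. \textbf{107} (1992), 283--299.

\bibitem[HS]{HS} M. J. Hopkins and I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem[K]{K} K. R. Klonoff, \emph{An index theorem in differential $K$-theory}, Ph.D. thesis, University of Texas at Austin, 2008.

\bibitem[L]{L} B. Liu, \emph{Real embedding and equivariant eta forms}, arXiv:1706.07121.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

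\bibitem[O]{O} M. L. Ortiz, \emph{Differential equivariant $K$-theory}, arXiv:0905.0476.

\bibitem[S]{S} G. B. Segal, \emph{Equivariant $K$-theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

\bibitem[Z]{Z} W. Zhang, \emph{$\eta$-invariant and Chern--Simons current}, arXiv:math/0307120.

\end{thebibliography}

\end{document}
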